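\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{frontmatter}

\title{A short proof of the extension theorem for functions on products of pseudocompact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be a separately continuous real function on a product $X\times Y$ of pseudocompact spaces. Reznichenko proved that the Namioka property of $\Phi$, its quasi-continuity and the existence of a separately continuous extension to $\beta X\times\beta Y$ are equivalent to one another and to seven further conditions. We give a short, self-contained proof of the whole theorem. It uses three textbook properties of pseudocompact spaces and needs neither Namioka's theorem nor the earlier extension theorems. Namioka's theorem for compact factors and the Preiss--Simon theorem on pseudocompact sets of functions come out as special cases.
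\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec-intro}

Consider spaces $X$, $Y$ and a function $\Phi: X\times Y\to\R$ that is \textit{separately continuous}, that is, all of its sections $\Phi(x,\cdot)$ and $\Phi(\cdot,y)$ are continuous. How much joint continuity such a function must have has been studied since Baire \cite{Baire}. Namioka \cite{Namioka} showed that for compact $X$ and $Y$ it always satisfies condition ($C_1$) below.

A function $h: Z\to\R$ is \textit{quasi-continuous} if, whenever $W\subset Z$ and $O\subset\R$ are open and $h(W)$ meets $O$, some non-empty open subset of $W$ is mapped into $O$. We are concerned with three properties of $\Phi$.
\begin{itemize}
\item[($C_1$)] For some dense $G_\delta$-set $D\subset Y$, all points of $X\times D$ are points of joint continuity of $\Phi$ (the \textit{Namioka property}).
\item[($C_2$)] $\Phi$ is quasi-continuous on $X\times Y$.
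\item[($C_3$)] $\Phi$ has a separately continuous extension to the product $\beta X\times\beta Y$ of the Stone--\v Cech compactifications.
\end{itemize}
Reznichenko \cite[Theorem 1]{R2022} proved that for pseudocompact $X$ and $Y$ these properties belong to a list of ten equivalent conditions (Theorem~\ref{t:main} below). He applied this to Grothendieck-type compactness theorems, to semitopological groups and to Mal'tsev spaces; see also \cite{R2024}.

The proof in \cite{R2022} has three parts. A category argument and two inductive constructions lead from quasi-continuity to an extension over $\beta X\times Y$. The equivalence of seven of the ten conditions is then quoted from \cite[Assertion 1.4]{R1994} and \cite[Proposition 3.1]{RU}. Finally, Namioka's theorem on $\beta X\times\beta Y$ gives ($C_1$). We know of no other proof.

Here the order is reversed. One induction leads from quasi-continuity directly to a uniform version of ($C_1$) (Proposition~\ref{p:small}). The same induction covers the case of a compact factor, and so it also replaces Namioka's theorem. A second induction shows that the sections $\Phi(\cdot,y)$ already form a compact subset of $C_p(X)$ (Proposition~\ref{p:compact}). Hence $\Phi$ factors through a product of two compact spaces, and all the extensions are obtained by composition. Thus two short constructions do the work of all three parts of the original proof. This is carried out in Section~\ref{sec-ext}, and Section~\ref{sec-cc} records the classical special cases.

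The theorem is Reznichenko's, and the tools also have predecessors. Proposition~\ref{p:small} is modelled on the game-theoretic proofs of Namioka's theorem, which go back to Christensen \cite{Christensen} and Saint-Raymond \cite{SR}. Sequences of pairs of points are used in such proofs in, for example, \cite{BB} and \cite[Theorem 2.5]{DLX}. The replacement of points by open sets through quasi-continuity is taken from \cite{R2022}. The additional observation is that, after passing to a subsequence, the limits of the two members of a pair can be chosen independently, so nothing has to be assumed about $X\times X$. Proposition~\ref{p:compact} is close to an implication in \cite[Theorem 2]{R2022}, which is deduced there from the main theorem. Our direct proof combines Whitley's device \cite{Whitley}, adapted to pointwise convergence by Pryce \cite{Pryce}, with the idea of Preiss and Simon \cite{PS} of approaching a point by a sequence of open sets.

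All spaces are non-empty and Tychonoff, and our notation is that of \cite{Arh,Eng}. In particular, $C_p(X)$ is the subspace of $\R^X$ formed by the continuous functions. An \textit{Eberlein compactum} is a compact space that embeds in $C_p(Z)$ for some compact $Z$.

\section{Extension of separately continuous functions}
\label{sec-ext}

A point $z$ is an \textit{accumulation point} of a sequence of sets $(A_n)$ if each neighborhood of $z$ meets $A_n$ for infinitely many $n$. We use the following standard properties of a pseudocompact space $Z$ (see \cite[Sections 3.10 and 4.1]{Eng}).
\begin{itemize}
\item[(P1)] Every sequence of non-empty open subsets of $Z$ has an accumulation point.
\item[(P2)] Every metrizable continuous image of $Z$ is compact.
\item[(P3)] $Z$ is a Baire space.
\end{itemize}
We also pass to the limit in the following obvious way.
\begin{itemize}
\item[(L)] Let $z$ be an accumulation point of $(A_n)$ and let $h$ be continuous. If $h\le a_n$ on $A_n$ for all large $n$ and $a_n\to a$, then $h(z)\le a$. The same holds with $\ge$.
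\end{itemize}

In Propositions~\ref{p:small}--\ref{p:compact}, the spaces $X$ and $Y$ are pseudocompact and $f: X\times Y\to[0,1]$ is separately continuous. For non-empty $V\subset Y$ put
\[
d(V)=\sup\{|f(x,y)-f(x,y')| \,:\, x\in X,\ y,y'\in V\}.
\]
The proof is built around one condition on $f$.
\begin{itemize}
\item[(S)] For every $\eps>0$, every non-empty open subset of $Y$ contains a non-empty open set $V$ with $d(V)\le\eps$.
\end{itemize}

\begin{proposition}
\label{p:small}
If $f$ is quasi-continuous or $X$ is countably compact, then \textup{(S)} holds.
\end{proposition}

\begin{proof}
If $f$ is quasi-continuous, call the non-empty open subsets of $X$ \textit{thick}. Otherwise call all non-empty subsets of $X$ thick. In both cases:
\begin{itemize}
\item[(a)] every sequence of thick sets has an accumulation point in $X$;
\item[(b)] if $U\subset X$, $V\subset Y$ and $O\subset\R$ are open and $f(U\times V)$ meets $O$, then $f(T\times V')\subset O$ for some thick $T\subset U$ and some non-empty open $V'\subset V$.
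\end{itemize}
In the first case these are (P1) and quasi-continuity. In the second, (a) is countable compactness, and (b) holds with a one-point set $T$ by separate continuity.

Suppose that (S) fails. Then there are $\eps>0$ and a non-empty open $V_0\subset Y$ such that $d(V)>3\eps$ for all non-empty open $V\subset V_0$. Take $y_0\in V_0$. For $n\ge1$ we construct open sets $V_n\subset V_{n-1}$, points $y_n\in V_n$, thick sets $S_n$, $T_n$ and numbers $c_n\in[0,1]$ such that
\begin{itemize}
\item[(i)] each $f(\cdot,y_k)$, $k<n$, has oscillation at most $1/n$ on $S_n\cup T_n$;
\item[(ii)] $f<c_n$ on $S_n\times V_n$, and $f>c_n+\eps$ on $T_n\times V_n$.
\end{itemize}

Since $f$ is bounded, $X$ has a finite cover $\gamma$ by non-empty open sets on each of which the functions $f(\cdot,y_k)$, $k<n$, have oscillation at most $1/n$. Pick a point $x_U$ in each $U\in\gamma$, and a non-empty open $V\subset V_{n-1}$ on which every $f(x_U,\cdot)$ has oscillation at most $\eps$. There are $U\in\gamma$, $s,t\in U$ and $y\in V$ with
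\[
f(t,y)-f(s,y)>\eps.
\]
Indeed, otherwise $|f(x,\cdot)-f(x_U,\cdot)|\le\eps$ on $V$ whenever $x\in U\in\gamma$, which gives $d(V)\le3\eps$. Choose $c_n$ with $f(s,y)<c_n<f(t,y)-\eps$, and shrink $V$ to an open neighborhood of $y$ on which $f(t,\cdot)>c_n+\eps$. By (b), $f<c_n$ on $S_n\times V'$ for some thick $S_n\subset U$ and non-empty open $V'\subset V$. As $f(t,\cdot)>c_n+\eps$ on $V'$, a second use of (b) gives a thick $T_n\subset U$ and a non-empty open $V_n\subset V'$ with $f>c_n+\eps$ on $T_n\times V_n$. Any $y_n\in V_n$ completes the step.

Pick $s_n\in S_n$. Since $[0,1]^\omega$ is sequentially compact, there is an infinite set $I$ of indices along which $c_n\to c$ and, for every $k$, $f(s_n,y_k)\to a_k$. By (a), the sequences $(S_n)_{n\in I}$ and $(T_n)_{n\in I}$ have accumulation points $s_*$ and $t_*$, respectively. By (i) and (L), $f(s_*,y_k)=a_k=f(t_*,y_k)$ for all $k$. So the open set
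\[
W=\{y\in Y \,:\, f(t_*,y)-f(s_*,y)<\eps/2\}
\]
contains every $y_k$. The sets $W\cap V_n$ are therefore non-empty, open and decreasing, and (P1) gives a point $y_*\in\bigcap_n\overline{W\cap V_n}$. By (ii), $f(\cdot,y_*)\le c_n$ on $S_n$ and $f(\cdot,y_*)\ge c_n+\eps$ on $T_n$. By (L), $f(s_*,y_*)\le c$ and $f(t_*,y_*)\ge c+\eps$. This is impossible, because $y_*\in\overline W$.
\end{proof}

\begin{proposition}
\label{p:namioka}
If \textup{(S)} holds, then $f$ has the Namioka property.
\end{proposition}

\begin{proof}
Let $G_n$ be the union of all non-empty open $V\subset Y$ with $d(V)\le1/n$. By (S) and (P3), $D=\bigcap_nG_n$ is a dense $G_\delta$-set. Let $(x,y)\in X\times D$. For each $n$, all $x'\in X$ and all $y'$ in a suitable neighborhood of $y$ satisfy
\[
|f(x',y')-f(x,y)|\le 1/n+|f(x',y)-f(x,y)|.
\]
Since $f(\cdot,y)$ is continuous, $f$ is continuous at $(x,y)$.
\end{proof}

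\begin{proposition}
\label{p:compact}
If \textup{(S)} holds, then $\{f(\cdot,y)\,:\,y\in Y\}$ is a compact subset of $C_p(X)$.
\end{proposition}

\begin{proof}
We show that this set is closed in $[0,1]^X$. Let $g\in[0,1]^X$ belong to its closure, and put $F_0=\varnothing$. For $n\ge1$ choose in turn an open set $V_n\subset Y$, a point $y_n\in V_n$ and a finite set $F_n$ with $F_{n-1}\subset F_n\subset X$, so that
\begin{itemize}
\item[(i)] $d(V_n)\le1/n$, and $|f(x,y)-g(x)|<1/n$ for $(x,y)\in F_{n-1}\times V_n$;
\item[(ii)] for each $x\in X$ there is $x_n\in F_n$ such that each of the functions $g,f(\cdot,y_1),\dots,f(\cdot,y_n)$ has values at $x$ and $x_n$ differing by less than $1/n$.
\end{itemize}
The set $V_n$ exists by (S), because the points $y$ with $|f(x,y)-g(x)|<1/n$ for all $x\in F_{n-1}$ form a non-empty open set. The set $F_n$ exists because every subset of $[0,1]^{n+1}$ is totally bounded.

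Let $y_*$ be an accumulation point of $(V_n)$, and put $h=f(\cdot,y_*)$. By (i) and (L), $h=g$ on $\bigcup_nF_n$. We claim that $h=g$ everywhere. Fix $x\in X$, take the points $x_n$ from (ii), and consider the continuous map
\[
\theta: X\to[0,1]^\omega,\qquad \theta(z)=(h(z),f(z,y_1),f(z,y_2),\dots).
\]
Since $h(x_n)=g(x_n)$, the sequence $\theta(x_n)$ converges to $(g(x),f(x,y_1),f(x,y_2),\dots)$. By (P2), this limit is $\theta(x_*)$ for some $x_*\in X$. Thus $h(x_*)=g(x)$, and $f(x_*,y_k)=f(x,y_k)$ for all $k$. As $d(V_k)\le1/k$, we get $|f(x,\cdot)-f(x_*,\cdot)|\le2/k$ on $V_k$. By (L), this difference vanishes at $y_*$, that is, $h(x)=h(x_*)=g(x)$.
\end{proof}

We can now prove the theorem, with the conditions numbered as in \cite{R2022}.

\begin{theorem}[{Reznichenko \cite[Theorem 1]{R2022}}]
\label{t:main}
Suppose that $X$ and $Y$ are pseudocompact and $\Phi: X\times Y\to\R$ is separately continuous. Define continuous maps $\varphi_X: X\to C_p(Y)$ and $\varphi_Y: Y\to C_p(X)$ by $\varphi_X(x)=\Phi(x,\cdot)$ and $\varphi_Y(y)=\Phi(\cdot,y)$. Then each of the following statements implies all the others:
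\begin{itemize}
\item[\textup{(1)}] $\Phi$ is continuous at all points of $X\times D$ for some dense $G_\delta$-set $D\subset Y$;
\item[\textup{(2)}] $\Phi$ is quasi-continuous;
\item[\textup{(3)}] $\varphi_X(X)$ has compact closure in $C_p(Y)$;
\item[\textup{(4)}] the space $\varphi_X(X)$ is an Eberlein compactum;
\item[\textup{(5)}] $\Phi$ has a separately continuous extension to $\beta X\times Y$;
\item[\textup{(6)}] $\Phi$ has a separately continuous extension to $\beta X\times\beta Y$;
\item[\textup{(7)}] $\Phi$ has a separately continuous extension to $X\times\beta Y$;
\item[\textup{(8)}] the space $\varphi_Y(Y)$ is an Eberlein compactum;
\item[\textup{(9)}] $\varphi_Y(Y)$ has compact closure in $C_p(X)$;
\item[\textup{(10)}] $\Phi$ is continuous at all points of $E\times Y$ for some dense $G_\delta$-set $E\subset X$.
\end{itemize}
\end{theorem}

\begin{proof}
Interchanging $X$ and $Y$ preserves (2) and (6) and turns (1), (3), (4), (5) into (10), (9), (8), (7). So it suffices to prove that (1)--(6) are equivalent. Fix a homeomorphism $\tau:\R\to(0,1)$ and put $f=\tau\circ\Phi$.

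$(2)\Rightarrow(4)$ and $(2)\Rightarrow(6)$. The function $f$ is quasi-continuous, so its sections $f(\cdot,y)$ form a compact set by Propositions~\ref{p:small} and~\ref{p:compact}. The map $v\mapsto\tau\circ v$ is a homeomorphism of $L=\varphi_Y(Y)$ onto this set, so $L$ is compact. By symmetry, so is $K=\varphi_X(X)$. Define
\[
\Psi: K\times L\to\R,\qquad \Psi(\varphi_X(x),\varphi_Y(y))=\Phi(x,y).
\]
The identities $\Psi(u,\varphi_Y(y))=u(y)$ and $\Psi(\varphi_X(x),v)=v(x)$ show that $\Psi$ is well defined and separately continuous. They also show that $u\mapsto\Psi(u,\cdot)$ is a continuous injection of the compact space $K$ into $C_p(L)$, which gives (4). Let $\widehat\varphi_X:\beta X\to K$ and $\widehat\varphi_Y:\beta Y\to L$ be the continuous extensions of $\varphi_X$ and $\varphi_Y$. Then $\Psi\circ(\widehat\varphi_X\times\widehat\varphi_Y)$ is the extension required in (6).

$(4)\Rightarrow(3)$ and $(6)\Rightarrow(5)$ are trivial.

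$(5)\Rightarrow(3)$. If $\widehat\Phi$ is the extension, then $p\mapsto\widehat\Phi(p,\cdot)$ maps $\beta X$ continuously onto a compact subset of $C_p(Y)$ containing $\varphi_X(X)$.

$(3)\Rightarrow(1)$. Let $K$ be the closure of $\varphi_X(X)$ in $C_p(Y)$. The function $e(u,y)=\tau(u(y))$ is separately continuous on $K\times Y$, and $K$ is compact. By Propositions~\ref{p:small} and~\ref{p:namioka}, $e$ is continuous at all points of $K\times D$ for some dense $G_\delta$-set $D\subset Y$. Hence $\Phi(x,y)=\tau^{-1}(e(\varphi_X(x),y))$ is continuous at all points of $X\times D$.

$(1)\Rightarrow(2)$. Let $U\subset X$, $V\subset Y$ and $O\subset\R$ be open, and let $\Phi(x,y)\in O$ for some $(x,y)\in U\times V$. The non-empty open set $\{y'\in V\,:\,\Phi(x,y')\in O\}$ contains a point $y'\in D$. By continuity at $(x,y')$, some open neighborhood of $(x,y')$ contained in $U\times V$ is mapped into $O$.
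\end{proof}

\section{Products with a countably compact factor}
\label{sec-cc}

The second case of Proposition~\ref{p:small} has the following known consequence.

\begin{cor}
\label{c:cc}
If $X$ is countably compact and $Y$ is pseudocompact, then every separately continuous function $\Phi: X\times Y\to\R$ satisfies conditions \textup{(1)--(10)} of Theorem~\ref{t:main}.
\end{cor}

\begin{proof}
Propositions~\ref{p:small} and~\ref{p:namioka}, applied to $\tau\circ\Phi$, give (1).
\end{proof}

For compact $X$ and $Y$, condition (1) in Corollary~\ref{c:cc} is the case of Namioka's theorem \cite{Namioka} used in \cite{R2022}. For compact $X$, a pseudocompact $Y\subset C_p(X)$ and $\Phi(x,y)=y(x)$, condition (8) says that $Y$ is compact. This is the function-space form of the theorem of Preiss and Simon \cite{PS}.

\end{document}
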